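\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\sHom}{\mathcal{H}\mathit{om}}
\newcommand{\sExt}{\mathcal{E}\mathit{xt}}

\title{Openness of Induced Hearts Fails Beyond Dimension One}
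\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuznetsov, Liu, and Perry induced bounded $t$-structures on many
semiorthogonal components of $D^b(X)$, including phantoms, and asked when
membership in the heart is an open condition. We give a necessary and
sufficient criterion. For complements of exceptional collections, we prove
that the induced heart is never open once one member of the collection has
support of dimension at least two. We also show that their perverse heart
is not open for any morphism of projective varieties with
$Rf_*\cO_X\simeq\cO_Y$ whose largest fibre is a surface. For stable
collections with a common reduced Hilbert polynomial, we construct another
$t$-structure whose heart is open.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:introduction}

In 2026, Kuznetsov, Liu, and Perry found a method for putting bounded
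$t$-structures on semiorthogonal components. Let $X$ be a smooth projective
variety and let $D^b(X)=\langle\cB,\cC\rangle$, where $\cB$ is closed under
the standard truncation functors. They proved that
\[
\cC^{\le0}=\cC\cap D^{\le0}
\]
is the aisle of a bounded $t$-structure on $\cC$
\cite[Theorem~1.3(a)]{KLP26}. We call its heart $\cC^\heartsuit$ the
\emph{induced heart}. With a view to moduli spaces, they asked the following.

\begin{question}[{\cite[Section~1.3, Question~(1)]{KLP26}}]\label{q:open}
When is membership in the induced heart an open condition, so that the heart
defines an open part of the moduli space of all objects?
\end{question}

Openness is the step that turns Lieblich's stack of complexes \cite{Lie06}
into a moduli stack for a given heart. Abramovich and Polishchuk proved an
open heart property for noetherian hearts \cite{AP06}. For the tilted hearts
used in the theory of stability conditions on surfaces, openness was
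established by Toda \cite{Tod08} and by Arcara, Bertram, and Lieblich
\cite{AB13}. These results do not settle Question~\ref{q:open}: an induced
heart is not defined by a slope function, and it need not be noetherian
\cite[Remark~1.9]{KLP26}.

Put $\cB^\heartsuit=\cB\cap\Coh(X)$ and define
\begin{align*}
\cT_\cB&=\{F\in\Coh(X)\mid \Hom(F,B)=0\text{ for all }B\in\cB^\heartsuit\},\\
\cF_\cB&=\{F\in\Coh(X)\mid \Hom(G,F)=0\text{ for all }G\in\cT_\cB\}.
\end{align*}
Our main result is the following answer.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth projective variety, and let
$D^b(X)=\langle\cB,\cC\rangle$ with $\cB$ closed under standard truncations.
\begin{enumerate}
\item The induced heart $\cC^\heartsuit$ is open if and only if membership in
$\cF_\cB$ is open in flat families of sheaves.
\item Suppose that $\cB^\heartsuit$ is the extension closure of sheaves
$E_1,\dots,E_n$ with $\operatorname{End}(E_i)=k$ and $\Hom(E_i,E_j)=0$ for
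$i\ne j$. If $\dim\Supp E_i\ge2$ for some $i$, then $\cC^\heartsuit$ is not
open. In fact, there is a family $C$ over an open neighbourhood $T$ of $0$ in
$\mathbb A^1$ such that
\[
C_0\in\cC^\heartsuit,\qquad
0\ne C_t\in\cC^\heartsuit[1]\quad\text{for all }t\ne0 .
\]
\end{enumerate}
\end{theorem}

Most applications in \cite{KLP26} come from exceptional collections, through
\cite[Theorem~1.7]{KLP26}. In that situation Theorem~\ref{thm:main} reads as
follows.

\begin{corollary}\label{cor:exceptional}
Let $X$ be a smooth projective variety and let
$D^b(X)=\langle E_1,\dots,E_n,\cC\rangle$, where $n\ge1$ and
$E_1,\dots,E_n$ is an exceptional collection of sheaves with
$\Hom(E_i,E_j)=0$ for $i<j$. If $\dim X\ge3$, or if $\dim X=2$ and some $E_i$
has positive rank, then the induced heart of $\cC$ is not open.
\end{corollary}

This covers the induced hearts of Krah's phantom \cite{Kra24}, of the
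residual component of a generic Enriques surface, and of the complement of
$\cO_X$ on a complex Fano manifold of dimension at least two. The condition
on supports cannot be dropped. If $X\to Y$ is the blow-up of a point on a
smooth surface, with exceptional curve $L$, and $E_1=\cO_L(-1)$, then the
induced heart is $\Coh(Y)$ \cite[Section~1.2]{KLP26}, which is open.

Kuznetsov, Liu, and Perry also proposed to study moduli of perverse sheaves,
as a possible way of extending Bridgeland's construction of flops
\cite{Bri02} to fibres of dimension greater than one. For a morphism
$f:X\to Y$ with $Rf_*\cO_X\simeq\cO_Y$, the relevant aisle is
\[
\cP^{\le0}=\{A\in D^{\le0}(X)\mid Rf_*A\in D^{\le0}(Y)\}.
\]
We show that the same obstruction appears here.

\begin{theorem}\label{thm:perverse}
Let $f:X\to Y$ be a morphism of projective varieties such that
$\cO_Y\to Rf_*\cO_X$ is an isomorphism. Let $d$ be the largest dimension of a
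fibre.
\begin{enumerate}
\item If $d=2$, then $\cP^{\le0}$ is the aisle of a bounded $t$-structure on
$D^b(X)$, and its heart is not open.
\item Suppose that $d\ge2$ and that some fibre contains a Cohen--Macaulay
closed subscheme $Z$ of pure dimension $d$ with $R\Gamma(Z,\cO_Z)=k$. If
$\cP^{\le0}$ is an aisle, then its heart is not open.
\end{enumerate}
\end{theorem}

The hypothesis on $Z$ holds for flat morphisms of smooth varieties with
$Rf_*\cO_X\simeq\cO_Y$, for smooth blow-ups, and for the contractions of
standard flips and flops. Perverse $t$-structures in relative dimension two
were constructed by Fiorot using two-step tilts \cite[Theorem~8.7]{Fio21}. We
give a direct existence proof for the aisle above, but what we claim as new in
Theorem~\ref{thm:perverse} is the failure of openness.

In some cases openness can be recovered by changing the $t$-structure.

\begin{proposition}\label{prop:repair}
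Let $X$ be a polarized smooth projective variety and let
$D^b(X)=\langle E_1,\dots,E_n,\cC\rangle$, where $E_1,\dots,E_n$ is an
exceptional collection of torsion-free Gieseker stable sheaves with the same
reduced Hilbert polynomial. Then $\cC$ has a bounded $t$-structure with open
heart.
\end{proposition}

This is a variant of the construction in \cite{KLP26} for one stable
exceptional object. It applies to the complement of $\cO_X$ on a complex Fano
manifold. It also applies to an unnodal Enriques surface, with the ten line
bundles $\cO(F_i)$ of an isotropic sequence and the polarization $\sum F_i$.

We leave three points unsettled. For collections of torsion sheaves on a
surface, we have only the criterion of Theorem~\ref{thm:main}(1). For $d\ge3$,
we do not know whether the hypothesis on $Z$ is needed. We also do not know
whether a phantom has some other bounded $t$-structure with open heart.

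\subsection{Notation}

The ground field $k$ is algebraically closed, of any characteristic. The
standard $t$-structure on $D^b(X)=D^b(\Coh X)$ is $(D^{\le0},D^{\ge0})$, and
$H^j(A)$ is the $j$th cohomology sheaf of $A$. Sheaf cohomology is always
written with the space, as in $H^j(X,F)$. In a decomposition
$\langle\cB,\cC\rangle$ we have $\Hom(\cC,\cB)=0$.

A \emph{family} over a $k$-scheme $S$ of finite type is an $S$-perfect complex
$A$ on $X\times S$. Its derived fibre at $s\in S(k)$ is $A_s$. A class of
objects of $D^b(X)$ is \emph{open} if, for every family $A$, the points $s$
with $A_s$ in that class form an open subset of $S(k)$. By semicontinuity,
$D^{\le0}$, $D^{\ge0}$, and the class of zero objects are open. For a class of
sheaves it is therefore enough to test flat families of sheaves.

\subsection{AI disclosure}

The results and the text of this paper were produced by an AI system. They
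have not been reviewed by a human mathematician.

\section{Preliminaries}\label{sec:preliminaries}

We first describe the induced $t$-structure in a form suited to families. The
method of tilting and then projecting is that of \cite{KLP26}. We include the
short proofs, because we need an explicit description of the coaisle.

Let $X$, $\cB$, and $\cC$ be as in Theorem~\ref{thm:main}. Since $X$ is smooth
and projective, $\cB$ is admissible. Each $A\in D^b(X)$ thus fits into
functorial triangles
\[
\Pi A\longrightarrow A\longrightarrow\Lambda A,
\qquad
\Lambda'A\longrightarrow A\longrightarrow\Pi'A,
\]
with $\Pi A\in\cC$, with $\Lambda A,\Lambda'A\in\cB$, and with
$\Pi'A\in\cB^\perp$. These projections are Fourier--Mukai functors
\cite[Theorem~7.1]{Kuz11}. In particular they act on families, compatibly with
taking fibres.

A torsion pair $(\cT,\cF)$ in $\Coh(X)$ gives a bounded $t$-structure
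\cite{HRS96} with
\[
\cH^{\le0}=\{A\in D^{\le0}\mid H^0(A)\in\cT\},\qquad
\cH^{\ge0}=\{A\in D^{\ge-1}\mid H^{-1}(A)\in\cF\}.
\]

\begin{definition}
The torsion pair is \emph{compatible} if $\Pi(\cH^{\le0})\subseteq\cH^{\le0}$.
\end{definition}

\begin{proposition}\label{prop:project}
For a compatible torsion pair, $\cC\cap\cH^{\le0}$ is the aisle of a bounded
$t$-structure on $\cC$. Its heart is
\begin{equation}\label{eq:heart}
\{A\in D^b(X)\mid \Lambda A=0,\ A\in\cH^{\le0},\ \Pi'A\in\cH^{\ge0}\}.
\end{equation}
\end{proposition}

\begin{proof}
Given $C\in\cC$, take a triangle $A\to C\to A'$ with $A\in\cH^{\le0}$ and
$A'\in\cH^{\ge1}$, and apply $\Pi$. Then $\Pi A\in\cC\cap\cH^{\le0}$, and
$\Hom(P,\Pi A')=\Hom(P,A')=0$ for all $P\in\cC\cap\cH^{\le0}$. This gives a
$t$-structure, which is bounded because $\cH$ is bounded.

For $A\in D^b(X)$ and $C\in\cC$, semiorthogonality gives
\[
\Hom(A,\Pi'C)\simeq\Hom(\Pi A,\Pi'C)\simeq\Hom(\Pi A,C).
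\]
As $A$ runs through $\cH^{\le-1}$, the object $\Pi A$ runs through
$\cC\cap\cH^{\le-1}$. Hence $C$ is in the coaisle exactly when
$\Pi'C\in\cH^{\ge0}$.
\end{proof}

The class $\cT_\cB$ is closed under quotients and extensions. As $\Coh(X)$ is
noetherian, $(\cT_\cB,\cF_\cB)$ is a torsion pair.

\begin{proposition}\label{prop:induced}
The pair $(\cT_\cB,\cF_\cB)$ is compatible, and for this pair
$\cC\cap\cH^{\le0}=\cC\cap D^{\le0}$. Thus \eqref{eq:heart} is the induced
heart. Moreover, for a coherent sheaf $F$:
\begin{enumerate}
\item $\Pi F[1]\in\cC^\heartsuit$ if and only if $F\in\cF_\cB$;
\item if $0\ne F\in\cT_\cB$, then $0\ne\Pi F\in\cC^\heartsuit$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $B=H^m(\Lambda A)$ is the highest nonzero cohomology sheaf of
$\Lambda A$. Then $B\in\cB^\heartsuit$ and
$\Hom(A,B[-m])=\Hom(\Lambda A,B[-m])\ne0$. It follows that
\begin{equation}\label{eq:amplitude}
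\Lambda(D^{\le0})\subseteq D^{\le0},\qquad
\Lambda(\cH^{\le0})\subseteq D^{\le-1}.
\end{equation}
So for $A\in\cH^{\le0}$ we have $\Pi A\in D^{\le0}$, and $H^0(\Pi A)\to H^0(A)$
is surjective. If $P\in\cC\cap D^{\le0}$ and $B\in\cB^\heartsuit$, then
$\Hom(H^0(P),B)=\Hom(P,B)=0$. Hence $P\in\cH^{\le0}$. This proves the first
assertions. It also shows that $\cT_\cB$ consists exactly of the quotients of
the sheaves $H^0(P)$ with $P\in\cC^{\le0}$.

Now let $F$ be a sheaf. By \eqref{eq:amplitude}, $\Pi F[1]\in\cC^{\le0}$. This
object is in the heart if and only if
\[
\Hom(P,\Pi F)=\Hom(P,F)=\Hom(H^0(P),F)
\]
vanishes for all $P\in\cC^{\le0}$. This says that $F\in\cF_\cB$, proving (1).
For (2), we have $\Pi F\in\cC^{\le0}$, and $\Hom(P[1],\Pi F)=\Hom(P[1],F)=0$
for all $P\in\cC^{\le0}$. Finally, $\Pi F\ne0$ because $H^0(\Pi F)$ surjects
onto $F$.
\end{proof}

\section{The Deformation Argument}\label{sec:deformation}

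The first lemma passes from families of sheaves to families of complexes. It
is a one-sided form of a result in Lieblich's appendix to \cite{AB13}.

\begin{lemma}\label{lem:open}
Let $(\cT,\cF)$ be a torsion pair on a smooth projective variety $X$. If $\cT$
is open, then $\cH^{\le0}$ is open. If $\cF$ is open, then $\cH^{\ge0}$ is
open.
\end{lemma}

\begin{proof}
Let $A$ be a family over $S$, and let $\Sigma\subseteq S(k)$ be the locus in
question. By noetherian induction, it suffices to show that $\Sigma$ contains
a nonempty open set whenever $S$ is integral and $\Sigma$ contains a point
$s$. Choose a dense open $S^\circ\subseteq S$ over which all $H^j(A)$ are flat.
Over $S^\circ$, cohomology commutes with taking fibres, so
$\Sigma\cap S^\circ$ is open by hypothesis. We must show that it is nonempty.

We may assume $\dim S>0$. Choose a map from a smooth connected pointed curve
$(T,0)$ to $(S,s)$ whose image meets $S^\circ$. Let $t$ be a uniformizer at
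$0$, and put $M^j=H^j(A_T)$. There are exact sequences
\[
0\longrightarrow M^j/tM^j\longrightarrow H^j(A_s)
\longrightarrow\ker(t:M^{j+1}\to M^{j+1})\longrightarrow0 .
\]
Since $X$ is proper, Nakayama's lemma gives the following after shrinking $T$.
If $A_s\in\cH^{\le0}$, then $M^j=0$ for $j>0$. The largest $T$-flat quotient of
$M^0$ then has as its special fibre a quotient of $H^0(A_s)$, which lies in
$\cT$. If $A_s\in\cH^{\ge0}$, then $M^j=0$ for $j<-1$. The sheaf $M^{-1}$ is
then $T$-flat, and its special fibre is a subsheaf of $H^{-1}(A_s)$, which
lies in $\cF$. In both cases the hypothesis shows that a general point of $T$
maps to $\Sigma\cap S^\circ$.
\end{proof}

The next lemma is the main step. We deform two copies of a Koszul presentation
by replacing its two equations with matrices that do not commute. For
$G=\cO_{\mathbb P^2}$ this is the classical smoothing of two copies of the
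ideal of a point to a rank two bundle; compare \cite{Bar77}. We show that for
an arbitrary sheaf $G$ the commutator obstructs all homomorphisms at second
order.

\begin{lemma}\label{lem:deform}
Let $Z$ be a projective $k$-scheme with a very ample line bundle $\cO(1)$. Let
$G\ne0$ and $E$ be coherent sheaves such that the image of every nonzero map
$G\to E$ has support of dimension at least two. Then there are an open
neighbourhood $T\subseteq\mathbb A^1$ of $0$ and a $T$-flat coherent sheaf $F$
on $Z\times T$ such that:
\begin{enumerate}
\item $F_0$ is a nonzero subsheaf of $G^{\oplus2}$, with a resolution
\[
0\to G(-a-b)^{\oplus2}\to G(-b)^{\oplus2}\oplus G(-a)^{\oplus2}\to F_0\to0,
\]
where $a$ and $b$ may be taken larger than any given bound;
\item $F_t\ne0$ and $\Hom(F_t,E)=0$ for all $t\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E'\subseteq E$ be the largest subsheaf with support of dimension at most
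one. By hypothesis, $\Hom(G,E')=0$. Put $M=\sHom(G,E/E')$. Every associated
point of $M$ is an associated point of $E/E'$, so its closure has dimension at
least two.

\emph{Choice of equations.}
Embed $Z$ in $\mathbb P^r$ by $\cO(1)$. The closed points at which $M$ has depth
at most one lie in the supports of $\sExt^{r-1}(M,\cO_{\mathbb P^r})$ and
$\sExt^{r}(M,\cO_{\mathbb P^r})$. The second support is finite. The first has
dimension at most one, and the generic point of a curve contained in it would
be associated to $M$. So there are only finitely many such closed points. We
also recall a consequence of Serre duality: if a coherent sheaf $N$ has no
nonzero subsheaf of finite length, then $H^0(Z,N(-m))=0$ for $m\gg0$.

Make the following choices in turn.
\begin{itemize}
\item Take $a\gg0$ with $H^0(Z,M(-a))=0$. Take $x\in H^0(Z,\cO(a))$ that does
not vanish at any associated point of $G$, $M$, or $E'$, nor at any closed
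point where $M$ has depth at most one. Then $M/xM$ has no nonzero subsheaf of
finite length.
\item Take $b\gg0$ with $H^0(Z,(M/xM)(-b))=0$. Take $y\in H^0(Z,\cO(b))$ that
does not vanish at any associated point of $G/xG$, $M/xM$, or $E'/xE'$.
\item Take $z\in H^0(Z,\cO(1))$ that does not vanish at any associated point
of $\overline M=M/(x,y)M$.
\end{itemize}
The Koszul complexes of $(x,y)$ on $G$ and on $M$ then have no higher homology.
Since $E'/xE'$ has finite length, the common zero locus of $x$ and $y$ is
disjoint from $\Supp E'$. The two vanishing conditions show that
\begin{equation}\label{eq:injective}
H^0(Z,M)\longrightarrow H^0(Z,M/xM)\longrightarrow H^0(Z,\overline M)
\quad\text{is injective.}
\end{equation}

\emph{The family.}
Consider the matrices
\[
P=\begin{pmatrix}x&tz^a\\0&x\end{pmatrix},\qquad
Q=\begin{pmatrix}y&0\\tz^b&y\end{pmatrix},\qquad
J=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
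\]
They satisfy
\begin{equation}\label{eq:commutator}
PQ-QP=t^2z^{a+b}J .
\end{equation}
Let $F$ be the cokernel, on $Z\times\mathbb A^1$, of
\[
\varphi=(P^{\mathsf T},-Q^{\mathsf T}):
G(-a-b)^{\oplus2}\longrightarrow G(-b)^{\oplus2}\oplus G(-a)^{\oplus2}.
\]
At $t=0$ this is the sum of two copies of the first Koszul differential. Hence
$\varphi_0$ is injective and $F_0=((x,y)G)^{\oplus2}$, which gives (1). The
injectivity of $\varphi_0$ also shows that $F$ has no $t$-torsion. Thus $F$ is
flat over a neighbourhood $T$ of $0$, and all its fibres over $T$ are nonzero.

\emph{Maps to $E/E'$.}
The space $\Hom(F_t,E/E')$ is the space of solutions of
\begin{equation}\label{eq:system}
Pu=Qv,\qquad u\in H^0(Z,M(b))^{\oplus2},\quad v\in H^0(Z,M(a))^{\oplus2}.
\end{equation}
This is a finite linear system with coefficients in $k[t]$. Suppose that it
has a nonzero solution over $k(t)$. After rescaling, we may assume that $(u,v)$
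is polynomial in $t$ and nonzero at $t=0$. By Koszul exactness, its value at
$t=0$ is $(ym,xm)$ for some $0\ne m\in H^0(Z,M)^{\oplus2}$. We can therefore
write
\[
u=Qm+tu',\qquad v=Pm+tv'.
\]
Substituting in \eqref{eq:system} and using \eqref{eq:commutator}, we find
\[
Pu'-Qv'=-tz^{a+b}Jm .
\]
At $t=0$, the pair $(u',v')$ again solves the Koszul relation. So
$u'=Qm'+tu''$ and $v'=Pm'+tv''$ for some $m'\in H^0(Z,M)^{\oplus2}$, and
\[
Pu''-Qv''=-z^{a+b}J(m+tm').
\]
Setting $t=0$ shows that $z^{a+b}Jm$ vanishes modulo $(x,y)$. Since $z$ is a
nonzerodivisor on $\overline M$, the image of $m$ in
$H^0(Z,\overline M)^{\oplus2}$ is zero. This contradicts \eqref{eq:injective}.
Hence $\Hom(F_t,E/E')=0$ for all but finitely many $t$.

\emph{Maps to $E'$.}
The inclusion $F_0\subseteq G^{\oplus2}$ is an equality near $\Supp E'$, so
$\Hom(F_0,E')=\Hom(G,E')^{\oplus2}=0$. The space $\Hom(F_t,E')$ is also the
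kernel of a matrix with entries in $k[t]$. It therefore vanishes for all but
finitely many $t$. Removing finitely many nonzero points from $T$ gives (2).
\end{proof}

For Theorem~\ref{thm:perverse} we need two further lemmas. In both,
$f:X\to Y$ is as in that theorem and $d=2$. Thus $R^jf_*=0$ on sheaves for
$j>2$, and $R^2f_*$ is right exact. In particular, $R^2f_*$ vanishes on any
sheaf that is, locally over $Y$, a quotient of a sum of copies of $\cO_X$.

\begin{lemma}\label{lem:surface}
There are a projective Cohen--Macaulay scheme $Z$ of pure dimension two and a
finite morphism $i:Z\to X$ into a fibre of $f$ such that $R\Gamma(Z,\cO_Z)=k$
and the cokernel of $\cO_X\to i_*\cO_Z$ has finite length.
\end{lemma}

\begin{proof}
Choose $y\in Y(k)$ with $\dim X_y=2$. Call a finite morphism $i:Z\to X_y$
\emph{good} if $\dim Z=2$, the cokernel of $\cO_X\to i_*\cO_Z$ has finite
length, and $H^1(Z,\cO_Z)=H^2(Z,\cO_Z)=0$. The scheme-theoretic fibre $X_y$ is
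good, because $R^2f_*(\mathfrak m_y\cO_X)=0$. Note also that if $Z$ is good and
$I\subseteq\cO_Z$ is an ideal with $H^2(Z,I)=0$, then the subscheme defined by
$I$ is good as long as it has dimension two.

Let $Z$ be good. Dividing $\cO_Z$ by its largest subsheaf of dimension at most
one gives a good scheme $Z'$ whose associated points are all two-dimensional.
Its Cohen--Macaulay locus $j:U\to Z'$ has finite complement. The algebra
$j_*\cO_U$ is coherent, and its relative spectrum is Cohen--Macaulay
\cite[5.10 and 5.11]{EGA}. This spectrum is good, since $j_*\cO_U/\cO_{Z'}$ has
finite length. Neither operation changes the multiplicity of $i_*\cO_Z$ with
respect to a fixed polarization of $X$.

We can therefore choose a good $Z$ of least multiplicity that is
Cohen--Macaulay of pure dimension two. Suppose that $H^0(Z,\cO_Z)\ne k$. This
finite-dimensional algebra then has a nonzero maximal ideal $\mathfrak n$. The
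ideal $I=\mathfrak n\cO_Z$ is globally generated, so $H^2(Z,I)=0$. Its zero set
is a connected component of $Z$, so it defines a good subscheme. Since $I\ne0$
and $\cO_Z$ is pure, this subscheme has smaller multiplicity. This is a
contradiction.
\end{proof}

\begin{lemma}\label{lem:aisle}
The class $\cP^{\le0}$ is the aisle of a bounded $t$-structure on $D^b(X)$.
\end{lemma}

\begin{proof}
The class is closed under extensions and under $[1]$, and
$D^{\le-2}\subseteq\cP^{\le0}\subseteq D^{\le0}$. By \cite{KV88}, it suffices
to find, for each $A\in D^b(X)$, an object of $\cP^{\le0}$ with a map to $A$
that induces a bijection on $\Hom(P,-)$ for all $P\in\cP^{\le0}$. We may assume
$A\in D^{\le0}$. We construct maps $A_3\to A_2\to A_1\to A$ in $D^{\le0}$, each
inducing such bijections. Throughout, $P$ denotes an object of $\cP^{\le0}$.
Note that $R^2f_*H^0(P)=R^2f_*P=0$.

\emph{First step.}
The images of the maps $H^0(P)\to H^0(A)$ that come from morphisms $P\to A$ are
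closed under finite sums. So there is a largest one, say $I$. Put
$A_1=\Cone(A\to H^0(A)/I)[-1]$. Then $\Hom(P,A_1)=\Hom(P,A)$ for all $P$, and
some morphism $P_0\to A_1$ with $P_0\in\cP^{\le0}$ is surjective on $H^0$. In
particular $R^2f_*A_1=0$.

\emph{Second step.}
Put $M=R^1f_*A_1$. The truncation $Rf_*A_1\to M[-1]$ is adjoint to a map
$\alpha:A_1\to f^!M[-1]$. The complex $f^!M$ has coherent cohomology in degrees
$\ge-2$. With $K=H^{-2}(f^!M)$, we get a triangle
\[
K[1]\longrightarrow f^!M[-1]\longrightarrow N,
\]
where $N$ has cohomology in degrees $\ge0$. Grothendieck duality gives
$Rf_*f^!M\simeq M$. Applying $Rf_*$ to the triangle, we obtain $R^1f_*K=0$.
Also $\Hom(P,f^!M[-1])=0$ by adjunction. Hence $\Hom(P,K[1])=0$, and replacing
$P$ by $P[1]$ gives $\Hom(P,K)=0$.

The composite $A_1\to N$ is determined by its effect on $H^0$, and it vanishes
on $P_0$. It is therefore zero, and $\alpha$ lifts to $\alpha':A_1\to K[1]$.
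The induced map $M\to R^2f_*K$ is injective, since $\alpha$ induces the
identity of $M$. So $A_2=\Cone(\alpha')[-1]$ satisfies $R^1f_*A_2=0$ and
$\Hom(P,A_2)=\Hom(P,A_1)$.

\emph{Third step.}
Let $L$ be the quotient of $H^0(A_2)$ by its largest subsheaf with vanishing
$R^2f_*$. No nonzero subsheaf of $L$ has vanishing $R^2f_*$. Thus
$\Hom(P,L)=0$. For the same reason the counit $f^*f_*L\to L$ is zero, so
$f_*L=0$. Put $A_3=\Cone(A_2\to L)[-1]$. Then $\Hom(P,A_3)=\Hom(P,A_2)$ and
$R^2f_*A_3=0$. Moreover, $R^1f_*A_3$ injects into $R^1f_*A_2=0$. Hence
$A_3\in\cP^{\le0}$.
\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The criterion.}
Let $F$ be a flat family of sheaves. By Proposition~\ref{prop:induced}(1), we
have $F_s\in\cF_\cB$ exactly when the fibre of the family $\Pi F[1]$ at $s$
lies in $\cC^\heartsuit$. So if $\cC^\heartsuit$ is open, then so is $\cF_\cB$.
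Conversely, Propositions~\ref{prop:project} and~\ref{prop:induced} show that
$A\in\cC^\heartsuit$ if and only if
\[
\Lambda A=0,\qquad A\in D^{\le0},\qquad \Pi'A\in\cH^{\ge0}.
\]
The first two conditions are always open. If $\cF_\cB$ is open, then the third
is open by Lemma~\ref{lem:open}.

\emph{Failure of openness.}
Take $G=E_i$ with $\dim\Supp G\ge2$, and $E=E_1\oplus\dots\oplus E_n$. Every
nonzero map $G\to E$ is injective, so Lemma~\ref{lem:deform} applies and gives
a flat family $F$. The sheaf $F_0$ embeds in $G^{\oplus2}\in\cB^\heartsuit$, so
it lies in $\cF_\cB$. For $t\ne0$, the sheaf $F_t$ has no nonzero map to any
$E_j$. It then has none to any object of $\cB^\heartsuit$, so
$0\ne F_t\in\cT_\cB$. By Proposition~\ref{prop:induced}, the family
$C=\Pi F[1]$ has the stated properties.
\end{proof}

In this proof $C_0\simeq\Pi(G/(x,y)G)^{\oplus2}$. On a surface, openness thus
fails already at the projection of a sheaf of finite length.

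\begin{proof}[Proof of Corollary~\ref{cor:exceptional}]
We have $\operatorname{End}(E_i)=k$ and $\Hom(E_i,E_j)=0$ for all $i\ne j$. The
extension closure $\mathcal W$ of such sheaves is closed under kernels and
cokernels \cite[1.2]{Rin76}. Hence $\cB=\langle E_1,\dots,E_n\rangle$ is the
category of complexes with cohomology in $\mathcal W$. It is closed under
truncations, and $\cB^\heartsuit=\mathcal W$.

It remains to find an $E_i$ with support of dimension at least two. On a
surface this is the hypothesis. If $\dim X\ge3$, the Riemann--Roch theorem
gives $\chi(E,E)=0$ for every sheaf $E$ with support of dimension at most one,
whereas $\chi(E_i,E_i)=1$. Theorem~\ref{thm:main}(2) now applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perverse}]
In case (1), the $t$-structure exists by Lemma~\ref{lem:aisle}, and we take
$i:Z\to X$ from Lemma~\ref{lem:surface}. In case (2), we let $i$ be the
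inclusion of $Z$. Let $\omega$ be the dualizing sheaf of $Z$. It is pure of
dimension $d$, and $R\Gamma(Z,\omega[d])=k$.

\emph{A vanishing.}
Let $P\in\cP^{\le0}$ and $S=H^0(P)$. Then $R^df_*S=R^df_*P=0$. The cokernel of
$S\to i_*i^*S$ has finite length, and $R^df_*$ is right exact. So
$H^d(Z,i^*S)=0$, and Serre duality gives
\begin{equation}\label{eq:omega}
\Hom(P,i_*\omega)=\Hom_Z(i^*S,\omega)=H^d(Z,i^*S)^\vee=0 .
\end{equation}

\emph{The family.}
Apply Lemma~\ref{lem:deform} with $G=E=\omega$. Take $a$ and $b$ so large that
$\omega(-a)$, $\omega(-b)$, and $\omega(-a-b)$ have cohomology only in degree
$d$. Then $H^j(Z,F_0)=0$ for $j<d-1$. Let $p:Z\times T\to T$ be the projection,
and let $C$ be the cone of the unit $F\to p^!Rp_*F$. Its fibres fit into
triangles
\begin{equation}\label{eq:fibre}
F_t\longrightarrow R\Gamma(Z,F_t)\otimes_k\omega[d]\longrightarrow C_t .
\end{equation}
Since $R\Gamma(Z,\omega[d])=k$, we have $R\Gamma(Z,C_t)=0$ for every $t$. Thus
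the objects $i_*C_t$ form a family on $X$ with $Rf_*i_*C_t=0$.

\emph{The special fibre.}
By \eqref{eq:fibre}, $C_0$ has cohomology only in degrees $-1$ and $0$. In
particular $i_*C_0\in\cP^{\le0}$. The sheaf $H^{-1}(C_0)$ is an extension of a
subsheaf of $F_0\subseteq\omega^{\oplus2}$ by $H^{d-1}(Z,F_0)\otimes_k\omega$.
So \eqref{eq:omega} gives
\[
\Hom(P[1],i_*C_0)=\Hom\bigl(P,i_*H^{-1}(C_0)\bigr)=0
\qquad\text{for all }P\in\cP^{\le0}.
\]
Hence $i_*C_0$ lies in the heart.

\emph{The other fibres.}
For $t\ne0$ we have $H^d(Z,F_t)=\Hom(F_t,\omega)^\vee=0$. By \eqref{eq:fibre},
$C_t\in D^{\le-1}$, and $H^{-1}(C_t)$ surjects onto $F_t\ne0$. So $i_*C_t$ is a
nonzero object of $\cP^{\le0}[1]$, and it does not lie in the heart.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:repair}]
For a sheaf $F$ of positive rank, let $p_F$ be its Hilbert polynomial divided
by its rank. Put $p=p_{E_i}$. Let $\cT$ be the class of sheaves whose nonzero
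torsion-free quotients $Q$ all satisfy $p_Q>p$. Let $\cF$ be the class of
torsion-free sheaves whose nonzero subsheaves $S$ all satisfy $p_S\le p$.
Harder--Narasimhan filtrations show that $(\cT,\cF)$ is a torsion pair.

Both classes are open, by the argument of \cite[Proposition~2.3.1]{HL10}.
Indeed, being torsion-free is open. The failure of either inequality is
witnessed by a torsion-free quotient that is zero or has slope bounded above.
In a flat family, Grothendieck's lemma \cite[Lemma~1.7.9]{HL10} leaves finitely
many Hilbert polynomials for such witnesses. Any quotient with one of these
polynomials forces the inequality to fail. The locus of failure is thus the
image of finitely many proper Quot schemes.

By stability, $\Hom(E_i,E_j)=0$ for $i\ne j$. As in the proof of
Corollary~\ref{cor:exceptional}, $\cB=\langle E_1,\dots,E_n\rangle$ is closed
under truncations, and $\cB^\heartsuit$ is the extension closure of the $E_i$.
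Hence $\cB^\heartsuit\subseteq\cF$ and $\cT\subseteq\cT_\cB$.

We check that $(\cT,\cF)$ is compatible. Let $A\in D^{\le0}$ with
$H^0(A)\in\cT$. By \eqref{eq:amplitude}, $\Lambda A\in D^{\le-1}$. So
$\Pi A\in D^{\le0}$, and there is an exact sequence
\[
B\longrightarrow H^0(\Pi A)\longrightarrow H^0(A)\longrightarrow0,
\qquad B=H^{-1}(\Lambda A)\in\cB^\heartsuit .
\]
Suppose that $H^0(\Pi A)\notin\cT$. Then it has a stable torsion-free quotient
$Q$ with $p_Q\le p$. The composite $B\to Q$ is nonzero because $H^0(A)\in\cT$.
So some $E_i$ has a nonzero map to $Q$, and by stability $Q\simeq E_i$. This
contradicts $\Hom(\Pi A,E_i)=0$.

Proposition~\ref{prop:project} now gives a bounded $t$-structure on $\cC$ with
heart \eqref{eq:heart}, and this heart is open by Lemma~\ref{lem:open}.
\end{proof}

\end{document}
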